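\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,braket}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{On the optimal scaling of heralded Fock-state generation under loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
With loss in the heralding arm, single-mode spontaneous parametric down-conversion (SPDC) prepares the Fock state $\ket n$ at fixed fidelity with probability $n^{-n}e^{O(n)}$. Whether other Gaussian sources or other measurements escape this decay has been unclear. Here we determine the optimal decay over all Gaussian sources, with any number of modes, and all measurements on the transmitted light. For heralding transmission $\eta$ and fidelity $F$ the best probability is $\exp[-nA(F)E(\eta)+o(n)]$. The factor $A(F)$ is elementary and equals one for all $F\ge2/3$. The factor $E(\eta)$ solves a convex variational problem, with $E(1/2)=\pi$ and $E(\eta)\sim(1-\eta)\ln[1/(1-\eta)]$ at low loss. The optimum is reached by SPDC into $O(\ln^2n)$ Schmidt modes and a joint measurement. We also show that lossy photon counters alone overcome the $n^{-n}$ law, and give a two-mode measurement that raises the heralding rate of $\ket{10}$ more than a hundredfold.
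\end{abstract}

\maketitle

\paragraph*{Introduction \ --}

Fock states are a resource for interferometry and for the synthesis of other non-Gaussian states~\cite{Holland,Ourjoumtsev}. They are usually heralded by counting the idler photons of an SPDC source. A lost idler photon leaves an unnoticed extra photon in the signal, so a high fidelity requires a weak pump and hence a low rate.

This trade-off was studied for one and two photons in Refs.~\cite{Branczyk,Christ} and for general $n$ by Tiedau \emph{et al.}~\cite{Tiedau}; see also Refs.~\cite{Quesada,Provaznik}. Tiedau \emph{et al.} found that additional Schmidt modes lower the fidelity when the detector does not resolve them. For $10^8$ pulses/s, $90\%$ heralding efficiency and $90\%$ fidelity, they concluded that a rate of $0.1$ event/s is out of reach beyond $n=9$.

General Gaussian sources offer more freedom~\cite{Su}. For ideal counters, Fiur\'a\v{s}ek maximized the heralding probability of two-mode sources and found a polynomial decay with $n$~\cite{Fiurasek1}. This optimization has been extended to many modes~\cite{Fiurasek2,Kuchar}, and Ref.~\cite{Kuchar} also examines lossy detectors. These works optimize within a given family of sources for a given detection pattern. Other limits on state preparation follow from phase-space majorization~\cite{Upadhyaya}. We know of no earlier result that gives the best scaling at fixed fidelity and fixed heralding loss over all sources and measurements.

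In this letter we find that scaling, including the exact exponent. We then describe two explicit setups that outperform single-mode SPDC. As in the benchmark of Ref.~\cite{Tiedau}, the signal arm is lossless. Schemes that switch between sources or adapt the source to earlier outcomes~\cite{McCusker,Motes} are not considered. All proofs are in the supplemental material.

\paragraph*{Theoretical description \ --}

Let $\eta$ be the heralding transmission and $\eps=1-\eta$. For a single-mode source whose pair number is distributed as $(1-\lambda)\lambda^k$, the detection of $n$ idler photons has probability and fidelity
\begin{equation}
p=\frac{(1-\lambda)(\eta\lambda)^n}{(1-\eps\lambda)^{n+1}},\qquad F=(1-\eps\lambda)^{n+1}.
\label{eq:single}
\end{equation}
A fixed $F$ forces $\lambda=O(1/n)$, so the best probability is $n^{-n}e^{O(n)}$. This is the scaling behind the limit $n=9$.

We now allow any Gaussian state of a signal mode $S$ and finitely many heralding modes. It may be mixed or displaced, may depend on $n$, and has no energy constraint. Each heralding mode passes a pure-loss channel of transmission $\eta$. An arbitrary joint measurement follows, and some set of outcomes is accepted. A Gaussian unitary that depends on the outcome may then be applied to $S$. In particular, the model contains all arrangements of detectors with efficiency at most $\eta$. Let $P_n(\eta,F)$ be the supremum of the acceptance probability over all such schemes whose average accepted state $\sigma$ satisfies $\bra n\sigma\ket n\ge F$.

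Our main result is that, for all $0<\eta<1$ and $0<F<1$,
\begin{equation}
\boxed{\ \lim_{n\to\infty}-\frac1n\ln P_n(\eta,F)=A(F)\,E(\eta).\ }
\label{eq:main}
\end{equation}
The dependence on the fidelity is
\begin{equation}
A(F)=\begin{cases}\dfrac{4}{3\sqrt3}\,\sin(\pi F)\,[1-\cos(\pi F)],&F\le2/3,\\[2mm] 1,&F\ge2/3.\end{cases}
\label{eq:A}
\end{equation}
The dependence on the loss is
\begin{equation}
E(\eta)=\inf_\mu\int_{-1}^1g_\mu(s)\,ds,\qquad
g_\mu(s)=\frac1{1+s}\left[\frac{2}{1-s+(s+s_0)\,\varphi_\mu(w)}-1\right],\qquad
\varphi_\mu(w)=\int\frac{w\,d\mu(\tau)}{w+\tau}.
\label{eq:E}
\end{equation}
Here $s_0=2\eta-1$ and $w=1-s^2$. The infimum runs over positive measures $\mu$ on $[0,\infty)$ of total mass at most one, and the integrand is convex in $\mu$.

The measure $\mu$ describes the source. A discrete measure with weights $\mu_j$ at points $\tau_j$, where $\sum_j\mu_j<1$, corresponds to the state
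\begin{equation}
\ket\psi\propto\exp\Big[\sum_{j=1}^m(c_ja^\dagger+d_ja_j^\dagger)\,b_j^\dagger\Big]\ket0,\qquad
d_j^2=\frac{\tau_j}{\tau_j+4\eps\eta},\quad c_j^2=\mu_j(1-d_j^2).
\label{eq:source}
\end{equation}
The signal mode is $a$, and all $a_j$ and $b_j$ are heralding modes. By the singular value decomposition, this is SPDC into $m$ Schmidt modes followed by passive optics. Such sources with $m=O(\ln^2n)$ approach the exponent (\ref{eq:main}) arbitrarily closely. For $F<2/3$ their signal is also squeezed and displaced. Additional Schmidt modes thus become a resource once the heralding measurement can address them.

Equation (\ref{eq:main}) has a simple interpretation. The signal and the lost light are jointly in the Gibbs state of a quadratic Hamiltonian~\cite{Banchi}. Heralding can select any low-energy component of this state, with its Boltzmann weight~\cite{HJW}. The quantity $E(\eta)$ is the least energy per signal photon that a source can offer. In phase space, $\ket n$ is a ring and the low-energy region is an ellipse. The quantity $\pi A(F)$ is the least area of an ellipse that covers a fraction $F$ of the unit circle. Squeezing and displacement are known to improve approximations of Fock states by fewer photons~\cite{Lachman,Chabaud}. By Eq.~(\ref{eq:A}), they improve the exponent exactly when $F<2/3$. Above this threshold a higher fidelity costs nothing in the exponent.

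The function $E$ is finite, positive and nonincreasing. With $\kappa=\eps/\eta$, we obtain for $\eta\ge1/2$ and every $c>0$
\begin{equation}
2\kappa\artanh\sqrt{s_0}+\frac{\arccot\sqrt{s_0}-s_0\arctan\sqrt{s_0}}{\eta}
\ \le\ E(\eta)\ \le\ \frac{\pi c+2(\eps c^2-\eta)\ln c}{\eta(1+c^2)}.
\label{eq:bounds}
\end{equation}
Taking $c=1$ and $c=12$, and treating the limit of low loss separately, gives
\begin{equation}
E(1/2)=\pi,\qquad 0.60<E(0.9)<0.81,\qquad E(\eta)=(1+o(1))\,\eps\ln\frac1\eps\quad(\eps\to0).
\label{eq:values}
\end{equation}
With $3$~dB of heralding loss, for example, the optimal probability is $e^{-\pi n+o(n)}$ for every $2/3\le F<1$.

\paragraph*{Explicit setups and results \ --}

The gain over Eq.~(\ref{eq:single}) begins at small photon numbers. Take the source (\ref{eq:source}) with $m=1$, $c_1^2=0.3$ and $d_1^2=0.015$. This is one two-mode squeezer with a weak tap on the signal. After the loss, project the idler and the tapped mode onto a suitable superposition of $\ket{10,0}$ and $\ket{11,1}$. The two terms interfere destructively when idler photons have been lost. For $\eta=0.9$ the closed expression (\ref{eq:ten}) gives
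\begin{equation}
n=10:\qquad F>0.904,\qquad p=3.0\times10^{-9},
\label{eq:example}
\end{equation}
whereas Eq.~(\ref{eq:single}) gives $p=2.2\times10^{-11}$ at $F=0.9$. At $10^8$ pulses/s the rate rises from $0.002$ to $0.3$ event/s. The limit $n=9$ therefore does not extend to joint measurements.

This example and the optimal scheme both assume an ideal joint measurement after the loss. The $n^{-n}$ law also fails without that assumption. For every $\eta>0$ we construct a multimode SPDC source that is heralded by one photon-number-resolving detector and $O(n/\ln n)$ click detectors, all of efficiency $\eta$, and achieves
\begin{equation}
F\to1,\qquad p\ge\exp[-n\ln\ln n-O(n)].
\label{eq:counters}
\end{equation}
It removes excess photons with number filters of the kind introduced in Refs.~\cite{Sanaka,Fiurasek3}. The new point is to balance the pump strength against the number of filters and to control the errors of the lossy filters themselves. This statement is asymptotic, and its constants are large.

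\paragraph*{Conclusion \ --}

We have determined the exact decay exponent for heralding Fock states from Gaussian light under heralding loss. The superexponential decay of single-mode SPDC is avoidable. Exponential decay is unavoidable for every $\eta<1$, whatever the number of modes, the squeezing or the measurement. Multimode SPDC is optimal among all Gaussian sources, and the trade-off with fidelity disappears from the exponent at $F=2/3$. We have not quantified the $o(n)$ corrections, so Eq.~(\ref{eq:main}) does not by itself give a largest feasible $n$. We also do not know whether lossy counters alone can reach the exponent $A(F)E(\eta)$.

\begin{thebibliography}{99}
\bibitem{Holland} M. J. Holland and K. Burnett, Phys. Rev. Lett. \textbf{71}, 1355 (1993).
\bibitem{Ourjoumtsev} A. Ourjoumtsev, H. Jeong, R. Tualle-Brouri, and P. Grangier, Nature \textbf{448}, 784 (2007).
\bibitem{Branczyk} A. M. Bra\'nczyk, T. C. Ralph, W. Helwig, and C. Silberhorn, New J. Phys. \textbf{12}, 063001 (2010).
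\bibitem{Christ} A. Christ and C. Silberhorn, Phys. Rev. A \textbf{85}, 023829 (2012).
\bibitem{Tiedau} J. Tiedau, T. J. Bartley, G. Harder, A. E. Lita, S. W. Nam, T. Gerrits, and C. Silberhorn, arXiv:1901.03237.
\bibitem{Quesada} N. Quesada \emph{et al.}, arXiv:1905.07011.
\bibitem{Provaznik} J. Provazn\'ik, O. Solodovnikova, R. Filip, and P. Marek, arXiv:2506.01171.
\bibitem{Su} D. Su, C. R. Myers, and K. K. Sabapathy, arXiv:1902.02323.
\bibitem{Fiurasek1} J. Fiur\'a\v{s}ek, arXiv:2510.01951.
\bibitem{Fiurasek2} J. Fiur\'a\v{s}ek, arXiv:2604.25910.
\bibitem{Kuchar} V. Kucha\v{r} and J. Fiur\'a\v{s}ek, arXiv:2611.36011.
\bibitem{Upadhyaya} T. Upadhyaya, O. Hahn, U. Chabaud, and N. Koukoulekidis, arXiv:2610.37755.
\bibitem{McCusker} K. T. McCusker and P. G. Kwiat, Phys. Rev. Lett. \textbf{103}, 163602 (2009).
\bibitem{Motes} K. R. Motes \emph{et al.}, arXiv:1603.00533.
\bibitem{Banchi} L. Banchi, S. L. Braunstein, and S. Pirandola, Phys. Rev. Lett. \textbf{115}, 260501 (2015).
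\bibitem{HJW} L. P. Hughston, R. Jozsa, and W. K. Wootters, Phys. Lett. A \textbf{183}, 14 (1993).
\bibitem{Lachman} L. Lachman, I. Straka, J. Hlou\v{s}ek, M. Je\v{z}ek, and R. Filip, Phys. Rev. Lett. \textbf{123}, 043601 (2019).
\bibitem{Chabaud} U. Chabaud \emph{et al.}, arXiv:2011.04320.
\bibitem{Sanaka} K. Sanaka, Phys. Rev. A \textbf{71}, 021801 (2005).
\bibitem{Fiurasek3} J. Fiur\'a\v{s}ek, Phys. Rev. A \textbf{80}, 053822 (2009).
\bibitem{Weedbrook} C. Weedbrook \emph{et al.}, Rev. Mod. Phys. \textbf{84}, 621 (2012).
\end{thebibliography}

\clearpage
\noindent Supplemental material:\\

\paragraph*{Conventions and conditional states \ --}

We may assume that the source is pure, since purifying modes can be treated as heralding modes that the measurement ignores. Let $L$ denote the lost light and $\rho$ the state of $SL$. The unnormalized conditional states $\sigma_o$ of $SL$ for the accepted outcomes $o$ satisfy $\sum_o\sigma_o\le\rho$, with an integral for continuous outcomes.

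Conversely, let $\ket\Psi=\sum_i\Psi_i\ket i$ be a unit vector spanned by eigenvectors of $\rho$ with eigenvalues $\rho_i\ge p>0$. The transmitted light purifies $\rho$; let $\ket{i'}$ be its Schmidt vectors. The vector $\sum_i\sqrt{p/\rho_i}\,\Psi_i^*\ket{i'}$ has norm at most one. It therefore defines a measurement outcome, which heralds $\ket\Psi$ with probability $p$~\cite{HJW}.

Quadratures obey $[R_j,R_k]=i\Omega_{jk}$ and $a=(x+ip)/\sqrt2$. We write $\Delta R=R-\braket R$ and normalize the covariance matrix $V$ of $\rho$ so that the vacuum has $V=1$. By Williamson's theorem~\cite{Weedbrook}, $V=T(\bigoplus_j\nu_j1_2)T^T$ with $T$ symplectic and $\nu_j\ge1$. The normal modes $T^{-1}\Delta R$ are independent, and their photon numbers $N_j$ have probabilities $\frac{2}{\nu_j+1}e^{-\omega(\nu_j)N_j}$. For $|s|<1$,
\begin{equation}
\omega(\nu)=\ln\frac{\nu+1}{\nu-1}=\int_{-1}^1\frac{ds'}{\nu+s'},\qquad
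(V+is\Omega)^{-1}=T^{-T}\Big(\bigoplus_j\frac{\nu_j-is\Omega}{\nu_j^2-s^2}\Big)T^{-1}.
\label{eq:will}
\end{equation}
Let $G(s)$ be the $2\times2$ signal block of $(V+is\Omega)^{-1}$. For a complex linear form $X=\xi\cdot\Delta R$ put
\[
Q_s(X)=(1+s)\braket{X^\dagger X}+(1-s)\braket{XX^\dagger}=\xi^\dagger(V+is\Omega)\xi .
\]
The Schur complement formula reads
\begin{equation}
\xi_S^\dagger G(s)^{-1}\xi_S=\min_{X_L}Q_s(X_S+X_L),
\label{eq:schur}
\end{equation}
where $X_L$ runs over linear forms on $L$. Discarding modes of $L$ can thus only decrease $G(s)$.

Finally, with $y=2\eta\varphi_\mu/(1-\varphi_\mu)\in[0,\infty]$, Eq.~(\ref{eq:E}) becomes
\begin{equation}
g_\mu(s)=\frac1{1-s+y}+\frac{\kappa\,y}{(1+s)(1-s+y)}.
\label{eq:gy}
\end{equation}
As a function of $(s,\varphi_\mu)\in(-1,1)\times[0,1]$, this is positive and continuous.\\

\paragraph*{Reduction of Gaussian sources to SPDC \ --}

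We show that for every pure Gaussian source there is a measure $\mu$ such that
\begin{equation}
\tr G(s)\ge g_\mu(s)+g_\mu(-s)\qquad\text{for all }|s|<1,
\label{eq:trG}
\end{equation}
and that equality holds for the source (\ref{eq:source}) with its own $\mu$.

Consider first the source (\ref{eq:source}). Put $a_0=a$ and write the exponent as $\sum M_{jk}a_j^\dagger b_k^\dagger$. Then $1-M^TM=\diag(1-d_j^2)-cc^T$, so the state is normalizable exactly when all $d_j<1$ and $\sum\mu_j<1$. Let $\mathbf M=\left(\begin{smallmatrix}0&M\\M^T&0\end{smallmatrix}\right)$. On the span of the $a_j$ and $b_k^\dagger$, the form $\braket{X^\dagger X}+\braket{XX^\dagger}$ has the matrix $2(1-\mathbf M)^{-1}-1$, as for a product of two-mode squeezed vacua.

A lost mode divided by $\sqrt\eps$ is the original mode plus $\kappa^{-1/2}$ times a vacuum mode. On the span of $a$, the rescaled lost $a_j$ and the rescaled lost $b_k^\dagger$, the form $Q_s$ therefore has the matrix $2[(1-\mathbf M)^{-1}-D]$. Here $D$ is diagonal, with entries
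\[
D_S=\frac{1+s}2,\qquad D_a=\frac{1+s}2-\frac{1-s}{2\kappa},\qquad D_b=\frac{1-s}2-\frac{1+s}{2\kappa}.
\]
For $s\ne\pm s_0$, the matrix $\Delta=D^{-1}-1$ has entries
\[
\Delta_S=\frac{1-s}{1+s},\qquad\Delta_a=\frac{1-s}{s-s_0},\qquad\Delta_b=-\frac{1+s}{s+s_0},\qquad\text{so that}\quad\frac1{\Delta_a\Delta_b}=1-\frac{4\eps\eta}{w}.
\]
The Woodbury identity gives $[(1-\mathbf M)^{-1}-D]^{-1}=-D^{-1}+D^{-1}(\Delta+\mathbf M)^{-1}D^{-1}$. Eliminating the heralding indices gives
\[
\frac1{[(\Delta+\mathbf M)^{-1}]_{00}}=\Delta_S-\frac1{\Delta_b}\sum_j\frac{c_j^2}{1-d_j^2/(\Delta_a\Delta_b)}=\frac{1-s+(s+s_0)\varphi_\mu(w)}{1+s}.
\]
Hence the signal entry of the inverse of $Q_s$ is $g_\mu(s)$. This extends to $s=\pm s_0$ by continuity. The adjoint forms are orthogonal to these forms and satisfy $Q_s(X^\dagger)=Q_{-s}(X)$. They contribute $g_\mu(-s)$, which proves equality in (\ref{eq:trG}).

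Now take a general pure source. Displacements do not affect $G$, so let it be $\exp(\frac12\sum M_{jk}a_j^\dagger a_k^\dagger)\ket0$ with $M$ complex symmetric. Add an independent copy with $-M$. This is the same source with all phases rotated by $\pi/2$, so its block $G'$ has the same trace as $G$. Mix corresponding modes of the two copies on balanced beam splitters. On the heralding modes this commutes with the loss. The result is $\exp(\sum M_{jk}a_j^\dagger b_k^\dagger)\ket0$, and the block of the inverse on the mode $a_0$ is $(G+G')/2$.

At this point the whole mode $b_0$ is available in the minimum (\ref{eq:schur}). Treating $b_0$ as a heralding mode, of which only the lost part is available, can only decrease the block. Finally, passive unitaries on the heralding modes leave the block unchanged. After adding a vacuum mode if necessary, a singular value decomposition of the rows $j\ge1$ of $M$ and a choice of phases bring the source to the form (\ref{eq:source}). This proves (\ref{eq:trG}).\\

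\paragraph*{Ellipses covering part of a circle \ --}

We show that $\pi A(F)$ is the least area of a closed elliptical region that contains a fraction $F$ of the unit circle. Let $\alpha=\pi F\le2\pi/3$.

Take the ellipse with center $((1+2\cos\alpha)/3,0)$ and semi-axes $2(1-\cos\alpha)/3$ and $2\sin\alpha/\sqrt3$ along the two coordinate axes. Its area is $\pi A(F)$. On the unit circle its defining inequality is quadratic in the first coordinate, with roots $\cos\alpha$ and $1$ and a nonnegative leading coefficient. It thus contains an arc of length $2\alpha$.

Conversely, an elliptical region meets the circle in at most two arcs, apart from isolated points. After shortening or splitting, we may take these as $[0,l_1]$ and an interval of length $l_2\le l_1$ inside $[l_1,2\pi]$, with $l_1+l_2=2\alpha$. For $0\le t\le l_1-\alpha$, the points $t$ and $t+\alpha$ lie in the first arc. The intervals $[t+2\alpha,\,t+2\pi-\alpha]$ sweep out $[l_1+l_2,\,2\pi-l_2]$, which meets the second arc.

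The region therefore contains an inscribed triangle with central angles $\beta_i\ge\alpha$, where $\sum\beta_i=2\pi$. Its area $2\prod\sin(\beta_i/2)$ is log-concave in the angles, so it is smallest at $(\alpha,\alpha,2\pi-2\alpha)$. There it equals $\sin\alpha(1-\cos\alpha)$. An ellipse has at least $4\pi/(3\sqrt3)$ times the area of any triangle inside it, as one sees by mapping it affinely to a disk. This proves the claim for $F\le2/3$. Since $A(2/3)=1$, the unit disk is optimal for all larger $F$. Note that $A$ is continuous.\\

\paragraph*{Upper bound on the heralding probability \ --}

Fix an integer $r$ and the nodes $s_i=-1+(2i-1)/r$ for $i=1,\dots,r$. Put $E_r=\inf_\mu\frac2r\sum_ig_\mu(s_i)>0$. Then
\begin{equation}
\liminf_{r\to\infty}E_r\ge E(\eta).
\label{eq:fatou}
\end{equation}
Indeed, regard near-minimizers as probability measures on $[0,\infty]$, with the missing mass at infinity. Along a weakly convergent subsequence, $\varphi_\mu$ converges locally uniformly in $w>0$. Fatou's lemma for the step functions with values $g_\mu(s_i)$ gives (\ref{eq:fatou}).

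\emph{Step 1: reduction to a bounded number of modes.} At each node take the minimizers in (\ref{eq:schur}) for $X_S=\Delta x$ and $X_S=\Delta p$. Their real and imaginary parts are at most $4r$ quadratures of $L$, which lie within $4r$ modes. Tracing out the rest of $L$ leaves every $G(s_i)$ unchanged and preserves $\sum_o\sigma_o\le\rho$. From now on $\rho$ has at most $k=4r+1$ modes.

Define the real positive matrix $H=\frac2r\sum_i(V+is_i\Omega)^{-1}$, with signal block $H_S$. A Gaussian unitary on $S$ makes $H_S$ a multiple of the identity without changing its determinant. Applying (\ref{eq:trG}) to the transformed source gives
\begin{equation}
\sqrt{\det H_S}\ge E_r.
\label{eq:det}
\end{equation}
By (\ref{eq:will}),
\[
\hat H:=\tfrac12\Delta R^TH\Delta R=\sum_j\omega_r(\nu_j)\big(N_j+\tfrac12\big),\qquad\omega_r(\nu)=\frac2r\sum_i\frac1{\nu+s_i}.
\]
We have $\omega_r(\nu)\le\Lambda:=\omega_r(1)$. We also have $\omega_r(\nu)\le\omega(\nu)$, because the midpoint rule underestimates the integral of a convex function. For $0<\delta<1$, the inequality $1-e^{-\delta\omega}\ge\delta(1-e^{-\omega})$ then yields
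\begin{equation}
\tr\rho\,e^{(1-\delta)\hat H}\le e^{k\Lambda/2}\delta^{-k}=:C.
\label{eq:mgf}
\end{equation}

\emph{Step 2: reduction to an overlap.} Fix $0<\gamma<A(F)E_r$. Let $P$ project onto $\hat H\le\gamma n$, and let $\Pi=\ket n\!\bra n\otimes1_L$. We claim that
\begin{equation}
\limsup_{n\to\infty}\ \sup\|\Pi P\|^2<F,
\label{eq:claim}
\end{equation}
where the supremum is over all Gaussian states of at most $k$ modes that obey (\ref{eq:det}). This class is invariant under Gaussian unitaries $U_o$ on $S$, so the claim also covers the corrected projectors $U_o^\dagger\Pi U_o$.

Suppose that a scheme has probability $p$ and fidelity at least $F$. Insert $1=P+(1-P)$ and use the triangle inequality for the Hilbert--Schmidt norm. With (\ref{eq:mgf}),
\[
\sqrt{Fp}\le\sup\|\Pi P\|\sqrt p+\sqrt{\tr\rho(1-P)}\le\sup\|\Pi P\|\sqrt p+\sqrt{C}\,e^{-(1-\delta)\gamma n/2}.
\]
So (\ref{eq:claim}) implies $P_n=O(e^{-(1-\delta)\gamma n})$. Letting $\delta\to0$, $\gamma\to A(F)E_r$ and $r\to\infty$ gives $\liminf(-\frac1n\ln P_n)\ge A(F)E(\eta)$.

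It remains to prove (\ref{eq:claim}). Assume instead that $\|\Pi P\|^2\ge F-o(1)$ along a sequence of states, and fix $\gamma<\gamma'<A(F)E_r$.

\emph{Step 3: low energy confines the quadratures.} Completing the square gives
\[
\hat H\ge\tfrac12Z^TH_SZ,\qquad Z=\Delta R_S+H_S^{-1}H_{SL}\Delta R_L=:R_S+Y,
\]
since the remainder is a sum of squares of quadratures. The pair $Y=(Y_1,Y_2)$ acts on $L$. The right side is at least $\frac12\sqrt{\det H_S}\,|[Z_1,Z_2]|$, while the ground energy of $\hat H$ is at most $k\Lambda/2$. Hence $\chi=[Y_1,Y_2]/i$ is bounded uniformly in $n$.

The ellipse $\mathcal C_n=\{z:z^TH_Sz\le\gamma'\}$ has area at most $\pi\gamma'/E_r<\pi A(F)$. Its support function is $h_n(u)=(\gamma'u^TH_S^{-1}u)^{1/2}$. For a unit vector $u$, the operator $B=\gamma'(u\cdot Z)^2/(2h_n(u)^2)$ satisfies $0\le B\le\hat H$. It is quadratic in the ladder operators of the normal modes, so it raises $\hat H$ by at most $2\Lambda$. Consequently $PB^lP\le(\gamma n+2l\Lambda)^l$ for every integer $l\geq1$. Markov's inequality shows that, in every state in the range of $P$,
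\begin{equation}
\Pr\big[\,|u\cdot Z|>\sqrt{2n}\,h_n(u)\big]=\Pr[B>\gamma'n]\le\Big(\frac{\gamma n+2l\Lambda}{\gamma'n}\Big)^l.
\label{eq:markov}
\end{equation}
Since $l$ is arbitrary, this probability tends to zero uniformly.

\emph{Step 4: comparison with the ring.} Add two vacuum modes $(x',p')$ and $(x'',p'')$, and define
\[
W=\frac{(x+x',\ p-p')}{\sqrt{2n}},\qquad
W'=\frac{\big(Y_1+\sqrt{|\chi|}\,x'',\ Y_2-\sgn\chi\sqrt{|\chi|}\,p''\big)}{\sqrt{2n}}.
\]
These four operators commute. The sum $W+W'$ differs from $Z/\sqrt{2n}$ by vacuum noise of variance $O(1/n)$.

Choose $\delta'>0$ and a fixed finite number of unit vectors $u$, which may depend on $n$. Let $K_n$ be the intersection of the strips $|u\cdot z|\le h_n(u)+\delta'$, and let $\Theta$ project onto the event $W+W'\in K_n$. With the added modes in the vacuum, (\ref{eq:markov}) and a union bound give $\|(1-\Theta)P\|\to0$. Hence $\|\Pi P\|\le\|\Theta\Pi\|+o(1)$. So there is a product state $\ket n_S\ket\phi_L$ in which $W+W'\in K_n$ has probability at least $F-o(1)$.

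In this state $W$ and $W'$ are independent. Moreover, $W$ is the rescaled heterodyne outcome of $\ket n$. Its phase is uniform, and $n|W|^2$ is Gamma distributed with shape $n+1$, so $|W|\to1$ in probability. Fixing a value of $W'$, we find that some translate of the $\delta'$-neighborhood of $K_n$ contains a fraction $F-o(1)$ of the unit circle.

If the minor axis of $\mathcal C_n$ tends to zero along a subsequence, choose $u$ along that axis. A strip of width $4\delta'+o(1)$ would then contain a fraction $F-o(1)$ of the circle, which is false for small $\delta'$. Otherwise the area bound implies that a subsequence of $\mathcal C_n$ converges to a nondegenerate ellipse of area less than $\pi A(F)$. For enough directions and small $\delta'$, the neighborhoods of $K_n$ eventually lie in a fixed dilate of this ellipse whose area is still less than $\pi A(F)$. This contradicts the preceding section and the continuity of $A$. The claim (\ref{eq:claim}) follows.\\

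\paragraph*{Sources that reach the bound \ --}

For $b>0$, the probability measure
\begin{equation}
d\mu^{(b)}=\frac{b\,d\tau}{\pi\sqrt\tau\,(\tau+b^2)}\qquad\text{has}\qquad\varphi=\frac{\sqrt w}{\sqrt w+b},\quad y=\frac{2\eta\sqrt w}{b}.
\label{eq:mub}
\end{equation}
By (\ref{eq:gy}) its integrand is $O(w^{-1/2})$, so $E(\eta)$ is finite. Fix $\delta>0$ and $F<F'<1$. By convexity we can choose $\mu$ with $I:=\int g_\mu\,ds<E(\eta)+\delta$ such that $\mu$ dominates a positive multiple of $\mu^{(1)}$. Constants below may depend on $\eta$, $\mu$ and $F'$.

\emph{Step 1: the source.} Put $\ell=\lceil\ln n\rceil$, $\tau_0=e^{-4\ell}$ and $\vartheta=\tau_0^2$. Take the grid of points $\tau_0e^{j/\ell}\le\ell$ with $j\ge0$, which has $m=O(\ell^2)$ elements. Move the mass of $\mu$ upward to the nearest grid point, drop the mass beyond the grid, and multiply by $1-1/\ell$. We use the source (\ref{eq:source}) for this measure and write $\varphi_n$, $y_n$, $g_n$ for its functions.

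Clearly $\varphi_n\le\varphi_\mu$ and $\varphi_n\to\varphi_\mu$ pointwise. Since $\mu([0,\tau])\ge\mathrm{const}\cdot\sqrt\tau$ for $\tau\le1$, the mass in $[0,\max(w,\tau_0)]$ gives a lower bound on $\varphi_n$. Together with $\varphi_n\le\min(w/\tau_0,\,1-1/\ell)$, this yields
\[
\frac1{y_n}=O\Big(\frac1{\sqrt w}+\frac{\sqrt{\tau_0}}w\Big),\qquad y_n\le\frac{2\ell w}{\tau_0}.
\]
In (\ref{eq:gy}) the first term is at most $1/y_n$. The second term increases with $y$, so it is at most $g_\mu$; it is also at most $\kappa y_n/w$. The term $\sqrt{\tau_0}/w$ has integral $O(\ell\sqrt{\tau_0})$ over $|s|\le1-\vartheta^2$. Dominated convergence for the remainder, and direct substitution, give
\begin{equation}
\limsup_{n\to\infty}\int_{|s|\le1-\vartheta^2}g_n\,ds\le I,\qquad
\vartheta\,g_n\big(\pm(1-\vartheta)\big)=O(\sqrt{\tau_0})=O(n^{-2}).
\label{eq:gn}
\end{equation}

Next, $1-M^TM\ge(1-\sum\mu_j)\diag(1-d_j^2)\ge\mathrm{const}/\ell^2$, so $\|V\|=O(\ell^2)$. As $TT^T\le V$ and $T$ is symplectic, $\|T^{-1}\|=\|T\|=O(\ell)$. The largest eigenvalue of $\rho$ is $\prod_j2/(\nu_j+1)=e^{-o(n)}$.

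\emph{Step 2: the energy per signal photon.} Let $q_j$ be half the squared Frobenius norm of the block of $T^{-1}$ that links $S$ to normal mode $j$. Then $\sum q_j=O(\ell^2)$. Equation (\ref{eq:will}) and equality in (\ref{eq:trG}) give
\begin{equation}
\sum_jq_j\Big(\frac1{\nu_j+s}+\frac1{\nu_j-s}\Big)=g_n(s)+g_n(-s).
\label{eq:weights}
\end{equation}
Call a normal mode cold if $\nu_j<1+\vartheta$, and warm otherwise. Setting $s=1-\vartheta$ in (\ref{eq:weights}) and using (\ref{eq:gn}) gives
\begin{equation}
\sum_{\rm cold}q_j=O(n^{-2}).
\label{eq:cold}
\end{equation}

Let $\hat H=\sum_{\rm warm}\omega(\nu_j)N_j$. This is a quadratic polynomial in $O(\ell^2)$ quadratures. Its coefficients are bounded by a power of $\ell$, because $\omega(\nu_j)=O(\ell)$ on warm modes. The state $\rho$ is invariant under opposite phase rotations of the $a$-type and $b$-type modes, and so is $\hat H$. Its quadratic part in $S$ alone is therefore $\lambda_n(x^2+p^2)/2$, with $\lambda_n=\sum_{\rm warm}q_j\omega(\nu_j)$. For a warm mode, the region $|s|>1-\vartheta^2$ contributes at most $2\vartheta$ to the integral for $\omega$ in (\ref{eq:will}). Integrating (\ref{eq:weights}) and using (\ref{eq:gn}) gives
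\begin{equation}
\limsup_{n\to\infty}\lambda_n\le I.
\label{eq:lambda}
\end{equation}

\emph{Step 3: the heralded state.} Choose an ellipse $\{z:f(z)\le A(F')\}$ that contains a fraction $F'$ of the unit circle, where $f(z)=|T_0(z-z_0)|^2$ and $\det T_0=1$. Let $U$ be the Gaussian unitary on $S$ with $U(x^2+p^2)U^\dagger=2nf(R_S/\sqrt{2n})$. For $F'\ge2/3$ we take the unit disk and $U=1$. We will apply $U$ to the signal. Consider the trial state
\[
\Phi=U^\dagger\ket n\!\bra nU\otimes\rho_L .
\]

Expanding in ladder operators shows that every moment of $f(R_S/\sqrt{2n})$ in $\ket n$ converges to the corresponding moment of $f$ on the unit circle. The terms of $\hat H/n$ that involve $L$, and its constant term, change each fixed moment by at most a power of $\ell$ times $n^{-1/2}$. Thus, along any subsequence on which $\lambda_n$ converges, the distribution of $\hat H/n$ in $\Phi$ converges to that of $(\lim\lambda_n)f$ on the circle. The limit is bounded, so it is determined by its moments. By (\ref{eq:lambda}), the event
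\[
\hat H\le t_n:=nA(F')(I+\delta)
\]
has probability at least $F'-o(1)$ in $\Phi$.

Split the annihilator of a cold mode into its parts on $S$ and on $L$. In $\rho$ the mode has $\braket{N_j}\le\vartheta/2$, and the part on $S$ has second moment $O(q_j\ell^2)$. The part on $L$ therefore has second moment $O(\vartheta+q_j\ell^2)$, both in $\rho$ and in $\Phi$. In $\Phi$ the part on $S$ has second moment $O(q_jn)$. By (\ref{eq:cold}), the cold modes of $\Phi$ contain $O(1/n)$ photons on average.

Let $P$ project onto the states with empty cold modes and $\hat H\le t_n$. We have shown that $\tr P\Phi>F$ for large $n$, so $\|\Pi UP\|^2>F$. Hence the range of $P$ contains a unit vector $\ket\Psi$ with $\|\Pi U\Psi\|^2>F$. On this range all eigenvalues of $\rho$ are at least $e^{-t_n-o(n)}$, so $\ket\Psi$ can be heralded with that probability. Letting $\delta\to0$ and $F'\to F$ gives $\limsup(-\frac1n\ln P_n)\le A(F)E(\eta)$. This completes the proof of Eq.~(\ref{eq:main}).\\

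\paragraph*{Evaluating the exponent \ --}

Additional loss can be made part of the measurement, so $E$ is nonincreasing. Let $\eta\ge1/2$ and $0<s<1$, and put $t=(1+y+s)/(1+y-s)\ge1$. Equation (\ref{eq:gy}) gives
\[
g_\mu(s)+g_\mu(-s)=\frac1{2\eta s}\left[\frac{s+s_0}{1+s}\,t+\frac{s-s_0}{1-s}\,\frac1t\right].
\]
For $s^2\le s_0$ this is nondecreasing in $t\ge1$, so it is at least its value $2\kappa/w$ at $t=1$. For $s^2\ge s_0$ it is at least $\sqrt{s^2-s_0^2}/(\eta s\sqrt w)$, by the inequality of arithmetic and geometric means. With $v^2=(s^2-s_0^2)/w$,
\[
E\ge\int_0^{\sqrt{s_0}}\frac{2\kappa\,ds}{1-s^2}+\frac1\eta\int_{\sqrt{s_0}}^\infty\Big(\frac1{1+v^2}-\frac{s_0^2}{v^2+s_0^2}\Big)dv .
\]
This is the lower bound in (\ref{eq:bounds}). Together with monotonicity, it shows that $E>0$ for all $\eta<1$.

For the upper bound take (\ref{eq:mub}) with $y=c\sqrt w$. The integral of (\ref{eq:gy}) is then $J(c)+\kappa J(1/c)$, where
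\[
J(c)=\int_{-1}^1\frac{ds}{1+s+c\sqrt w}=\int_0^\infty\frac{2v\,dv}{(1+cv)(1+v^2)}=\frac{\pi c-2\ln c}{1+c^2}.
\]

For $\eps\to0$, the lower bound is at least $(1+o(1))\eps\ln(1/\eps)$. To match it, use the probability density $2b^3/[\pi\sqrt\tau(\tau+b^2)^2]$. Differentiating $(1-\varphi)/b$ in (\ref{eq:mub}) with respect to $b$ shows that this density has $1-\varphi=b^2/(\sqrt w+b)^2$. Thus $y=2\eta(2\sqrt w/b+w/b^2)$. In (\ref{eq:gy}), bound the first term by $1/y$. Bound the second by $\kappa y/w$ for $1+s\le b^2$, and by $\kappa/(1+s)$ elsewhere. This gives
\[
E\le O\big(b^2\ln(1/b)\big)+\kappa\big[\ln(1/b^2)+O(1)\big].
\]
The choice $b^2=\eps/\ln(1/\eps)$ proves the last statement in (\ref{eq:values}).\\

\paragraph*{Ten photons from one squeezer \ --}

Take (\ref{eq:source}) with $m=1$ and coefficients $c,d$. Consider the component with $n$ transmitted idler photons, no transmitted tap photon, $i$ lost idler photons and $j$ lost tap photons. Its signal contains $n+i-j$ photons, and its squared amplitude is
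\[
(1-c^2-d^2)(\eta c^2)^n\binom{n+i}{i}(\eps c^2)^i\binom{n+i}{j}\Big(\frac{\eps d^2}{c^2}\Big)^j .
\]
One more transmitted photon in each heralding mode multiplies the amplitude by $\sqrt q\,[1+i/(n+1)]$, where $q=(n+1)\eta^2d^2$. Project the transmitted light onto
\[
\frac{[1+\beta(n+1)]\ket{n,0}-\beta(n+1)q^{-1/2}\ket{n+1,1}}{\sqrt{\mathcal N}},\qquad
\mathcal N=[1+\beta(n+1)]^2+\frac{\beta^2(n+1)^2}{q}.
\]
This multiplies each of the above squared amplitudes by $(1-\beta i)^2/\mathcal N$. The sum over $j$ is binomial. The sum over $i$ is a second moment of a negative binomial distribution. With $x=\eps(c^2+\eps d^2)$ and $\bar\imath=(n+1)x/(1-x)$,
\begin{equation}
p=\frac{(1-c^2-d^2)(\eta c^2)^n\,\Sigma}{\mathcal N},\qquad F\ge\frac1\Sigma,\qquad
\Sigma=\frac{(1+\eps d^2/c^2)^n}{(1-x)^{n+1}}\Big[(1-\beta\bar\imath)^2+\frac{\beta^2\bar\imath}{1-x}\Big].
\label{eq:ten}
\end{equation}
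The bound on $F$ keeps only the term $i=j=0$. For $n=10$, $\eta=0.9$, $c^2=0.3$, $d^2=0.015$ and $\beta=0.7$, we have $x=0.03015$, $\bar\imath=0.3420$, $\Sigma=1.1060$ and $\mathcal N=519.3$. This gives (\ref{eq:example}).\\

\paragraph*{Heralding with lossy counters \ --}

Let $n$ be large, and put $\lambda=1/\ln n$, $J=\lceil30\lambda n\rceil$ and $\zeta=n^{-12}$. Define
\[
\ket\psi\propto\Gamma_J\cdots\Gamma_1\,e^{\sqrt\lambda\,a^\dagger b_0^\dagger}\ket0,\qquad
\Gamma_l=e^{\zeta a^\dagger b_l^\dagger}\,e^{-\zeta^2(n+l)a_l^\dagger b_l^\dagger}\,e^{\zeta a\,a_l^\dagger}.
\]
The rightmost factor of $\Gamma_l$ substitutes $a^\dagger\to a^\dagger+\zeta a_l^\dagger$. Hence $\ket\psi$ is an SPDC state $\exp(\sum M_{jk}a_j^\dagger b_k^\dagger)\ket0$, with the exponent
\[
a^\dagger\Big(\sqrt\lambda\,b_0^\dagger+\zeta\sum_lb_l^\dagger\Big)+\sum_la_l^\dagger\Big(\zeta\sqrt\lambda\,b_0^\dagger+\zeta^2\sum_{1\le j<l}b_j^\dagger-\zeta^2(n+l)b_l^\dagger\Big).
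\]
We have $\tr M^TM=\lambda+o(\lambda)$, so the normalization factor tends to one. The total pair number $K$ satisfies $\braket{e^K}\le(1-e\tr M^TM)^{-1}\le2$. The event $K>n^2$ thus has probability at most $2e^{-n^2}$, and we set it aside. In all remaining branches, every intermediate photon number is at most $n^2$.

We accept $n$ counts in $b_0$ together with a click in every $a_l$ and $b_l$ for $l\ge1$. Label a branch by the true photon numbers: $n+i$ in $b_0$, and $\alpha_l,\beta_l\ge1$ in $a_l,b_l$. Put $D_l=\alpha_l+\beta_l-2$ and $D=\sum_lD_l$. The branch $i=D=0$ yields $\ket n$. Its probability is
\[
p_0=(1-o(1))(\eta\lambda)^n(\eta\zeta^2)^{2J}(J!)^2\ge\exp[-n\ln\ln n-O(n)].
\]
We show that all other branches together have probability $o(p_0)$.

Filter $l$ acts on the signal as
\[
\bra{\alpha,\beta}\Gamma_l\ket{0,0}=\sqrt{\alpha!\,\beta!}\sum_{u}\frac{[-\zeta^2(n+l)]^u(\zeta a^\dagger)^{\beta-u}(\zeta a)^{\alpha-u}}{u!\,(\beta-u)!\,(\alpha-u)!}.
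\]
For $D_l=0$ this is $\zeta^2(a^\dagger a-n-l)$. For $D_l\ge1$ it shifts the photon number by at most $D_l$, with an amplitude of modulus at most $e(\zeta n^2)^{\alpha+\beta}\le\zeta^2(\zeta n^7)^{D_l}$. The signal photon number therefore stays within $D$ of $n+i$.

Put $k_l=\max(1,|i-l|)$ and $u_i=\prod_lk_l/J!$. Since $\sum_l1/k_l\le3+2\ln J\le3\ln n$, we have $\prod_l(k_l+D)\le J!\,u_i\,n^{3D}$. A detector that receives $\alpha$ photons clicks with probability at most $2^{\alpha-1}\eta$. Relative to $p_0$, a branch thus has probability at most
\[
v_iu_i^2\,(2\zeta^2n^{20})^D,\qquad v_i=\binom{n+i}{i}(\eps\lambda)^i\le\Big[\frac{e\lambda(n+i)}{i}\Big]^i .
\]
For $i=0$ we have $v_0u_0^2=1$. For $1\le i\le J$ we have $v_i\le(J/i)^i\le\binom Ji$ and $u_i\le1/\binom Ji$, so $v_iu_i^2\le1$. For $i>J$ we have $u_i=\binom{i-1}{J}\le2^i$, so $v_iu_i^2\le(4e/30+4e\lambda)^i\le2^{-i}$.

The branches with $D=0$ and $1\le i\le J$ vanish exactly. Those with $D=0$ and $i>J$ contribute at most $2^{-J}p_0$. For each $D\ge1$ there are at most $(2J)^D$ choices of the $\alpha_l$ and $\beta_l$, so these branches contribute at most
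\[
(J+2)\sum_{D\ge1}(4J\zeta^2n^{20})^D\,p_0=O(n^{-2})\,p_0 .
\]
Finally, $2e^{-n^2}=o(p_0)$. This proves Eq.~(\ref{eq:counters}).

\end{document}
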